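\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\calb}{{\mathcal B}}
\newcommand{\cali}{{\mathcal I}}
\newcommand{\calj}{{\mathcal J}}
\newcommand{\calk}{{\mathcal K}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calt}{{\mathcal T}}
\newcommand{\calv}{{\mathcal V}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\sw}{\mathfrak{sw}}

\title[Surgery formulae via connected subgraphs]
{Surgery formulae for plumbed 3--manifolds via connected subgraphs}
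\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{plumbing graphs, rational homology spheres, Seiberg--Witten invariant,
Poincar\'e series, counting functions, periodic constant, surgery formula}

\begin{abstract}
Let $M(\calt)$ be the rational homology sphere given by a negative definite plumbing
tree $\calt$, and let $\cali$ be a non--empty set of vertices. L\'aszl\'o, Nagy and
N\'emethi proved a surgery identity for the counting functions of the topological
Poincar\'e series of $\calt$. It implies that the normalized Seiberg--Witten invariants of
$M(\calt)$ and $M(\calt\setminus\cali)$ differ by the periodic constant of the series
reduced to $\cali$. We give a short elementary proof. We write each counting function as
a sum over connected subgraphs, in which the term of a subgraph does not depend on the
ambient tree. The surgery identity is a partition of this sum.
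\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A surgery formula computes an invariant of a 3--manifold from the invariants of simpler
ones. For the manifold $M(\calt)$ of a negative definite plumbing tree $\calt$, the natural
simplification is to delete vertices. Okuma \cite{Ok} found a formula of this kind for the
geometric genus of splice--quotient singularities, and Braun and N\'emethi \cite{BN} found
its counterpart for the Seiberg--Witten invariant. In both formulae one vertex is deleted,
and the correction term is the `periodic constant' of a one--variable series.

That series is a reduction of the multivariable topological Poincar\'e series $Z(\bt)$.
N\'emethi \cite{NJEMS} showed that the counting function $Q^\calt$ of $Z(\bt)$ determines
the Seiberg--Witten invariants of $M(\calt)$. L\'aszl\'o, Nagy and N\'emethi \cite{LNN}
then treated the deletion of any set $\cali$ of vertices. Let $\calt_i$ be the components
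of $\calt\setminus\cali$, and let $Q^\calt_\cali$ be the counting function of the series
reduced to the variables indexed by $\cali$. The Main Theorem of \cite{LNN} states that
\begin{equation}\label{eq:intro}
Q^\calt(x)=Q^\calt_\cali(x)+\sum_i Q^{\calt_i}(j_i^*x)
\end{equation}
for every cycle $x$ deep enough in the Lipman cone, where $j_i^*$ is the restriction to
$\calt_i$. Combined with \cite{NJEMS}, it extends the formula of \cite{BN} to arbitrary
$\cali$. Applications can be found in \cite{CLMN,LNa,NN}.

The proof in \cite[\S\S4--6]{LNN}, the only one we know for general $\cali$, passes by
inclusion--exclusion to `modified counting functions'. It needs a convexity property of
these functions. This property was first obtained by L\'aszl\'o and Szil\'agyi \cite{LSz}
from residue formulae; in \cite{LNN} it is derived from fibered multilinks, A'Campo's
formula and modified intersection forms. The proof continues with a bijection of supports,
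a blow--up argument and two inductions.

\subsection{}
We prove (\ref{eq:intro}) directly from the definition of $Z(\bt)$. To each connected
subgraph $\Gamma$ we attach an integer $p_\Gamma(x)$, defined in terms of $\Gamma$ and the
restriction of $x$ to $\Gamma$ alone, and we show that
\begin{equation}\label{eq:intro2}
Q^\calt_\cali(x)=\sum_{\Gamma\cap\cali\neq\emptyset}p_\Gamma(x).
\end{equation}
A connected subgraph either meets $\cali$ or lies in exactly one $\calt_i$, so
(\ref{eq:intro}) follows. Formula (\ref{eq:intro2}) rests on one lemma, which says that
certain sums over a branch of the tree equal $1$. The lemma in turn comes from the
following observation: if $P$ is a Laurent polynomial, then the coefficients of
$P(y)/(1-y)$ in degrees $\geq\deg P$ equal $P(1)$.

The only outside fact used in the proof of (\ref{eq:intro}) is the classical positivity of
the dual base cycles. To translate (\ref{eq:intro}) into a statement about Seiberg--Witten
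invariants we quote \cite{NJEMS}, exactly as \cite{LNN} does.

Several ingredients have antecedents. The elimination of the coordinate of an end--vertex
occurs in \cite[Prop.~3.2.4]{NJEMS} and \cite[\S5]{LNN}. Our degree estimate plays the role
of the bound on the degree of a monodromy zeta function in \cite[\S4.2]{LNN}. A sum of
the shape (\ref{eq:intro2}) appears in \cite[\S9]{LNN} for numerically Gorenstein graphs
and the single cycle $x=-K$; there the terms are defined by M\"obius inversion of
Seiberg--Witten invariants and handled through weighted lattice cubes. Finally, summing
over a tree branch by branch, and measuring coordinates against a fixed positive vector as
in the maximum principle, are standard devices.

\subsection{}
Section \ref{s:prel} fixes the notation. In Section \ref{s:main} we state the numerical
surgery formula and the identity of counting functions, and we deduce the first from the
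second. Sections \ref{s:branch} and \ref{s:proof} contain the proof of the identity.
Section \ref{s:ex} gives two examples and recovers the convexity property.

\section{Preliminaries}\label{s:prel}

The conventions are those of \cite{LNN,NJEMS}.

\subsection{Plumbing graphs and their lattices}
Let $\calt$ be a negative definite plumbing tree whose genus decorations are zero, so that
the plumbed 3--manifold $M(\calt)$ is a rational homology sphere. We write $\calv$ for the
vertex set, $w\sim v$ for adjacency, and $\delta_v$ for the number of neighbours of $v$.

The lattice $L=\Z\langle E_v\rangle_{v\in\calv}$ carries the intersection form $(\,,\,)$,
and we set $e_v:=-(E_v,E_v)$. The dual lattice $L'\subset L\otimes\Q$ has the basis
$\{E^*_v\}_v$, where $(E_v^*,E_w)$ is $-1$ for $w=v$ and $0$ otherwise. Thus
\begin{equation}\label{eq:Ev}
E_v=e_vE_v^*-\sum_{w\sim v}E_w^*.
\end{equation}
For $l\in L\otimes\R$ we denote by $l_v$ its $E_v$--coordinate, and by $l|_\cali$ or
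$\pi_\cali(l)$ the vector $(l_v)_{v\in\cali}$. Inequalities between vectors refer to these
coordinates. The class of $x\in L'$ in $H:=L'/L$ is $[x]$, and $r_h$ is the representative
of $h\in H$ with all coordinates in $[0,1)$.

Set $\calS':=\Z_{\geq0}\langle E_v^*\rangle_v$ (the Lipman cone) and
$\calS'_\R:=\R_{\geq0}\langle E_v^*\rangle_v$. It is classical that every coordinate of
every $E^*_v$ is positive, see e.g. \cite[\S2.1]{NJEMS}. Therefore
\begin{equation}\label{eq:finite}
\{l'\in\calS'\,:\,l'_v<N\}\ \text{ is finite for all $v\in\calv$ and $N\in\R$},
\end{equation}
and the cycle $\rho:=\sum_vE_v^*$, which has $(\rho,E_v)=-1$, satisfies
\begin{equation}\label{eq:rho}
\rho_v>0\quad\text{and}\quad \sum_{w\sim v}\rho_w\leq e_v\rho_v\qquad(v\in\calv).
\end{equation}

Subgraphs are always full and are identified with their vertex sets; connected ones are
non--empty. A connected subgraph $\Gamma$ is again a negative definite tree, with its own
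$L(\Gamma)$, $E_v^*(\Gamma)$, $\delta_v(\Gamma)$, and so on. The restriction
$j_\Gamma^*:L'\to L'(\Gamma)$ sends $\sum_{v\in\calv}a_vE_v^*$ to
$\sum_{v\in\Gamma}a_vE^*_v(\Gamma)$.

\subsection{The Poincar\'e series and its counting functions}\label{ss:Z}
Write $\bt^{l'}=\prod_vt_v^{l'_v}$. The topological Poincar\'e series is the expansion at
the origin
$$
Z(\bt)=\sum_{l'\in L'}z^\calt(l')\,\bt^{l'}=\prod_{v\in\calv}(1-\bt^{E_v^*})^{\delta_v-2}.
$$
Its support lies in $\calS'$. For $x\in L'$ and $\cali\subset\calv$ we put
\begin{equation}\label{eq:Q}
Q^\calt_\cali(x):=\sum_{l\in L,\ l|_\cali\not\geq0}z^\calt(x+l),\qquad
Q^\calt(x):=Q^\calt_\calv(x).
\end{equation}
These sums are finite by (\ref{eq:finite}), and $Q^\calt_\emptyset=0$. The value
$Q^\calt_\cali(x)$ depends only on $[x]$ and $x|_\cali$. In \cite{LNN} it is denoted by
$Q^\calt_{[x],\cali}(x)$.

\subsection{Seiberg--Witten invariants}
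The canonical cycle $K\in L'$ is defined by $(K+E_v,E_v)=-2$ for all $v$. Let
$\sigma_{can}$ be the canonical $spin^c$--structure of $M(\calt)$, let $*$ be the action
of $H$ on $spin^c$--structures, and let $\sw_\sigma(M(\calt))$ be the Seiberg--Witten
invariant, with the sign used in \cite{BN,NJEMS}. Its normalization by $x\in L'$ is
$$
\sw^\calt(x):=\sw_{[-x]*\sigma_{can}}(M(\calt))+\frac{(K+2x)^2+|\calv|}{8}.
$$

\begin{thm}[{\cite[Theorem A]{NJEMS}}]\label{th:JEMS}
If $x=\sum_va_vE^*_v\in L'$ and $a_v\geq e_v-1$ for all $v$, then
$Q^\calt(x)=-\sw^\calt(x)$.
\end{thm}

This theorem is used only in \ref{ss:deduce}.

\subsection{Reduced series and periodic constants}
Let $Z_h(\bt)$ be the part of $Z(\bt)$ with exponents in the class $h$. For
$\cali\neq\emptyset$, the reduced series $Z_h(\bt_\cali)$ is obtained from it by setting
$t_v=1$ for $v\notin\cali$. Its counting function is
$l|_\cali\mapsto Q^\calt_\cali(r_h+l)$, where $l\in L$.

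A quasipolynomial on a lattice is a function which is polynomial on each coset of some
sublattice of finite index. Let $\calk\subset\R^\cali$ be a convex cone with non--empty
interior. Suppose that there are a point $l_*\in\calk$ and a quasipolynomial $\mathfrak Q$
on $\Z^\cali$ such that
$$
Q^\calt_\cali(r_h+l)=\mathfrak Q(l|_\cali)\quad\text{whenever}\quad
(r_h+l)|_\cali\in l_*+\calk .
$$
Then $\mathfrak Q$ is unique, and
$\mathrm{pc}^\calk(Z_h(\bt_\cali)):=\mathfrak Q(0)$ is the \emph{periodic constant} of
$Z_h(\bt_\cali)$ in $\calk$, see \cite{LN}.

\section{The main result: the surgery formulae}\label{s:main}

\subsection{}
Fix a non--empty subset $\cali\subset\calv$. Let $\{\calt_i\}_i$ be the connected
components of $\calt\setminus\cali$, and write $j_i^*:=j^*_{\calt_i}$. We begin with the
numerical formula.

\begin{thm}[{\cite[Theorem 3.1.1]{LNN}}]\label{th:num}
For every $h\in H$ the periodic constant of $Z_h(\bt_\cali)$ in the cone
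$\pi_\cali(\calS'_\R)$ exists, and
$$
\sw^\calt(r_h)=\sum_i\sw^{\calt_i}(j_i^*r_h)-
\mathrm{pc}^{\pi_\cali(\calS'_\R)}(Z_h(\bt_\cali)).
$$
\end{thm}

For $|\cali|=1$ this is the formula of \cite{BN}.

\subsection{}
The next statement is the Main Theorem of \cite{LNN}. There it is formulated for all $a_v$
sufficiently large; the explicit range below is that of the auxiliary results in
\cite[\S\S4--5]{LNN}.

\begin{thm}[{\cite[Theorem 3.2.2]{LNN}}]\label{th:main}
If $x=\sum_va_vE_v^*\in L'$ and $a_v\geq\delta_v-2$ for all $v$, then
$$
Q^\calt(x)=Q^\calt_\cali(x)+\sum_iQ^{\calt_i}(j_i^*x).
$$
\end{thm}

\subsection{}\label{ss:deduce}
We first explain how Theorem \ref{th:main} implies Theorem \ref{th:num}. For $l\in L$ set
$$
\mathfrak Q_{h,\cali}(l):=-\sw^\calt(r_h+l)+\sum_i\sw^{\calt_i}(j_i^*(r_h+l)).
$$
This function is polynomial on each coset of the kernel of $l\mapsto([j_i^*l])_i$, so it is
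a quasipolynomial. Theorem \ref{th:main}, together with Theorem \ref{th:JEMS} for $\calt$
and for each $\calt_i$, gives the following.

\begin{corollary}\label{cor:QP}
If $r_h+l=\sum_va_vE_v^*$ with $a_v\geq\max\{\delta_v-2,e_v-1\}$ for all $v$, then
$Q^\calt_\cali(r_h+l)=\mathfrak Q_{h,\cali}(l)$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{th:num}]
For $x=\sum_va_vE_v^*$, the definition of $K$ gives
$\sw^\calt(x+E_v)-\sw^\calt(x)=-a_v-1$. Let $v\in\calt_i$. By (\ref{eq:Ev}) we have
$j_i^*E_v=E_v$, and $j^*_{i'}E_v=0$ for $i'\neq i$. So adding $E_v$ to $l$ changes
$\sw^\calt(r_h+l)$ and $\sw^{\calt_i}(j_i^*(r_h+l))$ by the same amount, and leaves the
other terms unchanged. Hence $\mathfrak Q_{h,\cali}(l)$ depends only on $l|_\cali$, and it
is a quasipolynomial on $\Z^\cali$.

Put $N:=\max_v(2\delta_v+e_v)$, and assume that $(r_h+l)|_\cali=\xi|_\cali$ for some
$\xi\in N\rho+\calS'_\R$. Adding a suitable number from $[0,1)$ to each $\xi_v$ with
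$v\notin\cali$, we obtain $x\in r_h+L$ with $x|_\cali=\xi|_\cali$. By (\ref{eq:Ev}) the
$E_v^*$--coordinate of $x$ is at least $N-\delta_v$, so Corollary \ref{cor:QP} applies to
$x$. Thus
$$
Q^\calt_\cali(r_h+l)=Q^\calt_\cali(x)=\mathfrak Q_{h,\cali}(x-r_h)=\mathfrak Q_{h,\cali}(l).
$$
Therefore the periodic constant exists (take $l_*=N\rho|_\cali$) and equals
$\mathfrak Q_{h,\cali}(0)$.
\end{proof}

\section{Summation over a branch}\label{s:branch}

\subsection{The series of a branch}\label{ss:branch}
In Sections \ref{s:branch} and \ref{s:proof} we fix $x=\sum_va_vE_v^*\in L'$ with
$a_v\geq\delta_v-2$ for all $v$. We write $[y^n]F$ for the coefficient of $y^n$ in a
Laurent series $F\in\Z((y))$. The degree of a Laurent polynomial is its highest exponent.

For $l\in L$, the $E_v^*$--coordinate of $x+l$ is $a_v+e_vl_v-\sum_{w\sim v}l_w$ by
(\ref{eq:Ev}). Hence the definition of $Z(\bt)$ reads
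\begin{equation}\label{eq:prod}
z^\calt(x+l)=\prod_{v\in\calv}c_v(l),\qquad
c_v(l):=[y^{a_v+e_vl_v}]\Big((1-y)^{\delta_v-2}\prod_{w\sim v}y^{l_w}\Big).
\end{equation}

Fix also a subset $\calj\subset\calv$, possibly empty. An integral cycle on a subgraph is
called \emph{admissible} if none of its coordinates indexed by $\calj$ is negative.

For adjacent vertices $u$ and $v$, the \emph{branch} $\calb_{uv}$ is the component of
$\calt\setminus u$ which contains $v$. The factors $c_s(l)$ with $s\in\calb_{uv}$ involve
only $l_u$ and the coordinates of $l$ on $\calb_{uv}$. Given $m\in\Z$, we set $l_u=m$ and
define
$$
G^m_{uv}(y):=\sum_{l\in L(\calb_{uv})\ \text{admissible}}\ y^{l_v}\prod_{s\in\calb_{uv}}c_s(l).
$$
If the term of $l$ is non--zero, then $j_\calb^*x-mE_v^*(\calb)+l\in\calS'(\calb)$, where
$\calb=\calb_{uv}$. By (\ref{eq:finite}) for $\calb$, only finitely many such $l$ have
$l_v$ below a given bound. So $G^m_{uv}$ is a well--defined element of $\Z((y))$.

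The coordinates of $l$ on a branch $\calb_{vw}$ enter (\ref{eq:prod}) only through the
factors $c_s$ with $s\in\calb_{vw}$, and through the monomial $y^{l_w}$ in $c_v$. This
gives the following \emph{summation rule}:
\begin{quote}
Summing over the admissible values of $l$ on $\calb_{vw}$ removes the factors $c_s$ with
$s\in\calb_{vw}$, and replaces $y^{l_w}$ in $c_v$ by $G^{l_v}_{vw}(y)$. If we also require
$l_w\geq0$, then $y^{l_w}$ is replaced by the part of $G^{l_v}_{vw}(y)$ in degrees
$\geq0$.
\end{quote}
The rule applies simultaneously to disjoint branches with no edges between them. All the
sums involved are finite, since a coefficient of a product of Laurent series is a finite
sum.

\subsection{}
The next lemma accounts for all the cancellation in Theorem \ref{th:main}.

\begin{lemma}\label{lem:branch}
Let $u\sim v$ and $m,n\in\Z$. If $n\geq0$ and $n/\rho_v>m/\rho_u$, then
$[y^n]\,G^m_{uv}=1$.
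\end{lemma}

\begin{proof}
We use induction on $|\calb_{uv}|$. Let $w$ run over the $\delta_v-1$ neighbours of $v$
other than $u$. If there are none, the sums and products over $w$ are empty, and the
argument below is the base of the induction.

Put $P_w:=(1-y)\,G^n_{vw}$ and $P:=\prod_wP_w$. Since $n\geq0$, admissibility allows the
value $l_v=n$. The summation rule, applied to the components $\calb_{vw}$ of
$\calb_{uv}\setminus v$, gives
\begin{equation}\label{eq:rec}
[y^n]\,G^m_{uv}=[y^{a_v+e_vn}]\Big((1-y)^{\delta_v-2}\,y^m\prod_wG^n_{vw}\Big)
=[y^{a_v+e_vn-m}]\,\frac{P(y)}{1-y}.
\end{equation}
By induction, $[y^k]\,G^n_{vw}=1$ for every integer $k>n\rho_w/\rho_v$ (such $k$ is
positive). Hence $P_w$ is a Laurent polynomial with $P_w(1)=1$ and
$\deg P_w\leq1+n\rho_w/\rho_v$. So $P(1)=1$, and
$$
\deg P\ \leq\ \delta_v-1+\frac n{\rho_v}\sum_w\rho_w
\ \leq\ \delta_v-1+e_vn-\frac{n\rho_u}{\rho_v}
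\ <\ a_v+1+e_vn-m.
$$
The second inequality uses (\ref{eq:rho}) and $n\geq0$. The third uses $a_v\geq\delta_v-2$
and $n/\rho_v>m/\rho_u$. As $\deg P$ is an integer, $\deg P\leq a_v+e_vn-m$. Thus the last
coefficient in (\ref{eq:rec}) is $P(1)=1$.
\end{proof}

\section{The proof of Theorem \ref{th:main}}\label{s:proof}

\subsection{}
From now on $\Gamma$ denotes a connected subgraph of $\calt$. Define
$$
p_\Gamma(x):=\sum_{\substack{k\in L(\Gamma)\\ k_v<0\ \text{for all}\ v\in\Gamma}}
z^\Gamma(j_\Gamma^*x+k).
$$
This finite sum depends only on the plumbing graph $\Gamma$ and on $(a_v)_{v\in\Gamma}$.

\begin{proposition}\label{prop:sum}
For every $\cali\subset\calv$ one has
$Q^\calt_\cali(x)=\sum_{\Gamma\cap\cali\neq\emptyset}\,p_\Gamma(x)$.
\end{proposition}

\begin{proof}
Both sides vanish for $\cali=\emptyset$. Adding one vertex at a time, it suffices to show
that for $\calj\subset\calv$ and $u\notin\calj$
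\begin{equation}\label{eq:step}
Q^\calt_{\calj\cup u}(x)-Q^\calt_\calj(x)=
\sum_{\Gamma\ni u,\ \Gamma\cap\calj=\emptyset}p_\Gamma(x).
\end{equation}
By (\ref{eq:Q}), the left hand side is the sum of $z^\calt(x+l)$ over all $l\in L$ which
are admissible for $\calj$ and have $l_u<0$. For such an $l$, let $\Gamma$ be the component
of $u$ in the subgraph $\{v:l_v<0\}$, and let $k:=l|_\Gamma$. Then $u\in\Gamma$,
$\Gamma\cap\calj=\emptyset$, and all coordinates of $k$ are negative.

Now fix any pair $(\Gamma,k)$ with these three properties. Since $\calt$ is a tree, the
components of $\calt\setminus\Gamma$ are the branches $\calb_{vw}$, one for each edge with
$v\in\Gamma$ and $w\notin\Gamma$. The cycles $l$ which produce $(\Gamma,k)$ are obtained by
choosing on each of these branches, independently, an admissible cycle with $l_w\geq0$.

We sum (\ref{eq:prod}) over these choices. By the summation rule, only the factors $c_v$
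with $v\in\Gamma$ remain, and in them each $y^{l_w}$ with $w\notin\Gamma$ is replaced by
the part of $G^{k_v}_{vw}$ in degrees $\geq0$. Since $k_v<0$, Lemma \ref{lem:branch} shows
that this part is $1+y+y^2+\cdots=(1-y)^{-1}$. The vertex $v$ has
$\delta_v-\delta_v(\Gamma)$ neighbours outside $\Gamma$, so the result is
$$
\prod_{v\in\Gamma}\ [y^{a_v+e_vk_v}]\Big((1-y)^{\delta_v(\Gamma)-2}
\prod_{w\in\Gamma,\ w\sim v}y^{k_w}\Big).
$$
By (\ref{eq:prod}) for the graph $\Gamma$, this equals $z^\Gamma(j_\Gamma^*x+k)$. Summation
over $k$ and $\Gamma$ gives (\ref{eq:step}).
\end{proof}

\subsection{}
A connected subgraph either meets $\cali$ or lies in exactly one $\calt_i$. Hence
$$
\sum_{\Gamma\subset\calt}p_\Gamma(x)=\sum_{\Gamma\cap\cali\neq\emptyset}p_\Gamma(x)
+\sum_i\sum_{\Gamma\subset\calt_i}p_\Gamma(x).
$$
By Proposition \ref{prop:sum} the first two sums are $Q^\calt(x)$ and $Q^\calt_\cali(x)$.
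The proposition also applies to $\calt_i$ and $j_i^*x$, because
$\delta_v(\calt_i)\leq\delta_v$. For $\Gamma\subset\calt_i$ we have
$p_\Gamma(j_i^*x)=p_\Gamma(x)$, so the $i$-th inner sum is $Q^{\calt_i}(j_i^*x)$. This
proves Theorem \ref{th:main}. \qed

\section{Examples and consequences}\label{s:ex}

\subsection{}
The first example illustrates Proposition \ref{prop:sum}. The second shows that the bound
in Theorem \ref{th:main} cannot be lowered in general.

\begin{example}
Let $\calt$ be the graph $D_4$, with node $v_0$ and all $e_v=2$, and let $x=2E_{v_0}^*$.
Then $p_\Gamma(x)=1$ if $\Gamma$ is $\{v_0\}$ or one of the three strings with three
vertices, and $p_\Gamma(x)=0$ otherwise. (For $\Gamma=\calt$ the sum has two non--zero
terms, which cancel.) Theorem \ref{th:main} reads $4=2+2$ if $\cali$ is one end--vertex,
and $4=3+1$ if $\cali$ consists of all three.
\end{example}

\begin{example}
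Let $\calt$ have two vertices $u$ and $v$, with $e_u=e_v=2$. Take $\cali=\{v\}$, $a_u=2$
and $a_v=-2=\delta_v-3$. Then $Q^\calt(x)-Q^\calt_\cali(x)$ counts the integral solutions
of $l_u<0\leq l_v$, $\,2+2l_u-l_v\geq0$ and $-2+2l_v-l_u\geq0$. There are none, whereas
$Q^{\{u\}}(2E_u^*)=1$.
\end{example}

\subsection{}
The intermediate results of the earlier proof now follow from Proposition \ref{prop:sum}.

\begin{remark}
Assume that $a_v\geq\delta_v-2$ for all $v$. For $\calj\neq\emptyset$, the modified
counting function $q^\calt_\calj(x)$ is the sum of $z^\calt(x+l)$ over those $l\in L$ with
$l_v<0$ for all $v\in\calj$. By inclusion--exclusion,
$$
q^\calt_\calj(x)=\sum_{\emptyset\neq\cali\subset\calj}(-1)^{|\cali|+1}Q^\calt_\cali(x)
=\sum_{\Gamma\supset\calj}p_\Gamma(x).
$$
The last sum does not change if $\calj$ is replaced by the smallest connected subgraph
containing it. This is the convexity property of \cite{LSz} and \cite[Prop.~4.4.1]{LNN}.
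Moreover, if $\calj$ lies in a component $\calt'$ of $\calt\setminus v$, then separating
the subgraphs which contain $v$ gives
$q^\calt_\calj(x)=q^\calt_{\calj\cup v}(x)+q^{\calt'}_\calj(j^*_{\calt'}x)$. This is
\cite[Lemma 5.1.1]{LNN}.
\end{remark}

\end{document}
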